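# Frobenius–Schur indicators and Schur indices of the finite unitary and special unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman and Vinroot computed the sum of the degrees of the characters of $U(n,q)$ with Frobenius–Schur indicator $+1$, and of those with indicator $-1$. They left open which characters these are. We determine the indicator of every irreducible character, for all $n$ and $q$, by a rule involving two 2-cores. More generally, we determine the Brauer class, and hence all local and global Schur indices, of every irreducible character of every group between $SU(n,q)$ and $U(n,q)$.

## 1. Introduction

Let $q$ be a power of a prime $p$, and write $U_n=U(n,q)$ and $SU_n=SU(n,q)$. For an irreducible character $\chi$ of a finite group $G$, let $\varepsilon(\chi)$ be its Frobenius–Schur indicator. Let $[\chi]\in\mathrm{Br}(\mathbb Q(\chi))$ be the class of the corresponding simple component of $\mathbb Q(\chi)G$. This class determines all Schur indices of $\chi$. A real-valued $\chi$ has $\varepsilon(\chi)=-1$ exactly when $[\chi]$ does not split over $\mathbb R$.

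### 1.1. Previous results

The Schur indices of $GL(n,q)$ are all 1 (Zelevinsky [Z]), and those of $SL(n,q)$ were found by Turull [Tu]. For unitary groups the following was known.

- Fulman and Vinroot [FV, Theorem 4.1, Corollaries 4.5 and 4.10] gave generating functions for the degree sums of the characters of $U_n$ with indicator $+1$ and with indicator $-1$.
- The Schur indices of $U_n$ are at most 2 (Gow [Go]). Ohmori [O1] showed, for large $p$ and $q$, that they are 1 over $\mathbb Q_\ell$ for $\ell\ne p$.
- The Schur indices of unipotent characters are known (Ohmori [O3]; see also Lusztig [Lu]).
- The indicators of regular and semisimple characters are known [O2, V, SV].
- Ohmori [O4] found the local Schur indices for a class of characters that contain a linear character of a Sylow $p$-subgroup with multiplicity one.
- Schaeffer Fry and Vinroot [SFV] determined the character fields of $SU_n$. They note that the Schur indices are not all known even for $U_n$.

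I know of no later work that determines the indicators or Schur indices in general.

### 1.2. Notation

Put $E=\mathbb F_{q^2}$, $\bar a=a^q$, and $C=\{c\in E:c\bar c=1\}$. For odd $q$, let $\mathrm{sgn}$ be the character of $C$ of order 2.

Let $T_m\subset\overline{\mathbb F}_q^{\times}$ be the cyclic group of order $q^m-(-1)^m$, so that $T_1=C$. Let $\widehat T$ be the direct limit of the character groups $\widehat T_m$ under the maps dual to the norms. Let $\Theta$ be the set of orbits of $\theta\mapsto\theta^{-q}$ on $\widehat T$.

The irreducible characters $\chi^\lambda$ of $U_n$ are indexed by the partition-valued functions $\lambda$ on $\Theta$ with
$$\|\lambda\|:=\sum_\varphi|\varphi|\,|\lambda(\varphi)|=n.$$
We use the convention of [FV, TV], in which $\lambda(1)=(n)$ gives the Steinberg character. The character $\chi^\lambda$ is real-valued exactly when $\lambda(\varphi^{-1})=\lambda(\varphi)$ for all $\varphi$.

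Put $\lambda_+=\lambda(1)$ and $\lambda_-=\lambda(\mathrm{sgn})$, with $\lambda_-=\emptyset$ for even $q$. Define
$$c(\lambda)=|\text{2-core of }\lambda_+|+|\text{2-core of }\lambda_-|.$$
Let $\mathbb H_p$ be the quaternion algebra over $\mathbb Q$ ramified exactly at $p$ and $\infty$. Brauer groups are written additively, and a subscript $K$ denotes extension of scalars to $K$.

### 1.3. New results

**Theorem A.** *Let $\chi=\chi^\lambda\in\mathrm{Irr}(U_n)$ and $K=\mathbb Q(\chi)$.*

1. *If $\chi$ is not real-valued, then $[\chi]=0$.*
2. *If $\chi$ is real-valued, then*
$$\varepsilon(\chi)=(-1)^{\lfloor c(\lambda)/2\rfloor},\qquad [\chi]=\lfloor c(\lambda)/2\rfloor\,[\mathbb H_p]_K .$$

Thus $\chi$ is realizable over its character field unless $\varepsilon(\chi)=-1$. Its Schur index over $\mathbb Q_\ell$ is 1 for $\ell\neq p$. Over $\mathbb Q_p$ it is 2 exactly when $\varepsilon(\chi)=-1$ and $[\mathbb Q_p(\chi):\mathbb Q_p]$ is odd.

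For the general result, put $\kappa_\varphi=\prod_{\theta\in\varphi}\theta$, which is a character of $C$. Define
$$k_j=\sum_\varphi|\varphi|\,\lambda(\varphi)_j,\qquad \kappa_j=\prod_\varphi\kappa_\varphi^{\lambda(\varphi)_j},$$
$$e=\#\{i<j: k_i\text{ even},\ k_j\text{ odd}\},\qquad h=\tfrac12\sum_{k_j\text{ even}}k_j .$$
For odd $q$, also put
$$\eta=\mathrm{sgn}^e\prod_{k_j\text{ even}}\kappa_j,\qquad q^*=(-1)^{(q-1)/2}q,$$
and fix a generator $c_0$ of $C$.

**Theorem B.** *Let $SU_n\le G\le U_n$. Let $\vartheta$ be an irreducible constituent of $\chi^\lambda|_G$, and let $K=\mathbb Q(\vartheta)$.*

1. *If $q$ is even, then $[\vartheta]=e\,[\mathbb H_2]_K$.*
2. *Let $q$ be odd, and write $\eta(-1)=(-1)^b$. If some $x\in U_n$ satisfies $\det x\in c_0^{h}\det G$ and $\chi^\lambda(x)\ne0$, choose any such $x$ and put $\delta=\chi^\lambda(x)^2/\eta(c_0)$. Otherwise put $\delta=1$. Then $\delta\in K^\times$ and*
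$$[\vartheta]=b\,[\mathbb H_p]_K+[(q^*,\delta)_K],$$
*where $(q^*,\delta)_K$ is the usual quaternion algebra.*

In particular, a real-valued $\vartheta$ has indicator $(-1)^e$ if $q$ is even, $\eta(-1)$ if $q\equiv1\pmod 4$, and $\eta(-1)\,\mathrm{sign}(\delta)$ if $q\equiv3\pmod4$. By inflation, the theorem also covers $PSU(n,q)$.

For example, take $G=SU_2\cong SL(2,q)$ and $\lambda(1)=\lambda(\theta)=(1)$, with $\theta\in\widehat C$ faithful. Then $x=\mathrm{diag}(c_0,1)$ gives $\delta=2+\theta(c_0)+\theta(c_0)^{-1}$. For $q=3$ we get $[\mathbb H_3]+[(-3,2)]=[\mathbb H_2]$, the familiar class of the 2-dimensional quaternionic representation of $SL(2,3)$.

Section 7 refines the Fulman–Vinroot generating functions to each Lusztig series.

### 1.4. Method and credit

We remove the first rows of $\lambda$ repeatedly, as Zelevinsky did for $GL(n,q)$. For unitary groups this step is a Bessel or Fourier–Jacobi descent. Such descents were computed in odd characteristic by Liu–Wang [LW] and Peng–Wang [PW]. We give a proof valid for all $q$. It combines the reduction to basic cases of Gan–Gross–Prasad [GGP] with Hall–Littlewood versions of the operators $D_k$ of [BGHT].

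Iteration gives a character of a $p$-subgroup that occurs in $\chi^\lambda$ once, in the spirit of Kawanaka [K]. Following Gow, Ohmori and Turull, we then realize its Galois conjugation by a torus. The descent lets us compute the action of this torus, and that determines the Brauer class.

## 2. Symmetric functions

Put $t=-1/q$ and $n(\mu)=\sum_i(i-1)\mu_i$. For each orbit $f$ of $x\mapsto x^{-q}$ on $\overline{\mathbb F}_q^\times$, take an alphabet $\mathsf X_f$. Write $f_x$ for the orbit of $x$.

Conjugacy classes of unitary groups are indexed by the functions $\mu$ that record the Jordan type $\mu(f)$ at each $f$. The characteristic map $\mathrm{ch}$ is the linear isomorphism sending the indicator function of the class $\mu$ to
$$\prod_f t^{|f|\,n(\mu(f))}P_{\mu(f)}(\mathsf X_f;t^{|f|}),$$
where $P_\mu$ is the Hall–Littlewood function. For $\theta\in\widehat T_m$ put
$$R_m(\theta)=\sum_{x\in T_m}\theta(x)\,p_{m/|f_x|}(\mathsf X_{f_x}).$$
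Define alphabets $\mathsf Y_\varphi$ by the power sums $p_j(\mathsf Y_\varphi)=(-1)^{m-1}R_m(\theta)$, where $\theta\in\varphi$ and $m=j|\varphi|$.

We use the following results of Ennola, Lusztig–Srinivasan and Kawanaka, as presented in [TV, §§4–5].

**(C1)** The Deligne–Lusztig character attached to the character $\prod\theta_i$ of the maximal torus $\prod T_{m_i}$ has characteristic $\prod R_{m_i}(\theta_i)$. These characters span the class functions.

**(C2)** $\mathrm{ch}\,\chi^\lambda=\pm s_\lambda$, where $s_\lambda=\prod_\varphi s_{\lambda(\varphi)}(\mathsf Y_\varphi)$.

It follows that the values of $\chi^\lambda$ lie in a cyclotomic field of conductor prime to $p$. Galois automorphisms $\sigma$ and characters $\alpha\in\widehat C$ act on $\Theta$, and
$$\sigma\chi^\lambda=\chi^{\sigma\lambda},\qquad(\alpha\circ\det)\chi^\lambda=\chi^{\alpha\lambda}.\tag{2.1}$$
An element of $\varphi$, viewed as a character of $T_{j|\varphi|}$, restricts to $\kappa_\varphi^j$ on $C$. Hence the central character of $\chi^\lambda$ is $\prod_j\kappa_j$.

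Let $S_z$ be the algebra homomorphism that sends $p_m(\mathsf X_1)$ to $p_m(\mathsf X_1)-z^{-m}$ and fixes the other alphabets $\mathsf X_f$. Define operators $D_k$ by
$$D(z)=\sum_{k\in\mathbb Z}D_kz^k=\exp\Big(\sum_{m\ge1}(1-t^{-m})p_m(\mathsf X_1)\frac{z^m}m\Big)S_z .$$
Let $\omega_n(g)=(-1)^n(-q)^{\dim\ker(g-1)}$ be the Weil character of $U_n$.

**Lemma 1.** *For a class function $\pi$ on $U_n$,*
$$\mathrm{ch}(\omega_n\pi)=(-1)^nD_0\,\mathrm{ch}\,\pi,\qquad \mathrm{ch}(\pi|_{U_{n-1}})=-D_{-1}\,\mathrm{ch}\,\pi .$$
*For $n=0$ the restriction is read as $0$.*

*Proof.* It suffices to compute the operators on $P_\mu=P_\mu(\mathsf X_1;t)$. Specialize $\mathsf X_1$ to $x_1,\dots,x_l$ with $l\ge|\mu|$. By partial fractions, the exponential becomes
$$t^{-l}\prod_i\frac{t-zx_i}{1-zx_i}=t^{-l}\Big(1+(t-1)\sum_i\frac{A_i}{1-zx_i}\Big),\qquad A_i=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}.$$
For a symmetric function $F$, the expression $S_zF$ is a polynomial in $z^{-1}$ whose value at $z^{-1}=x_i$ is $F|_{x_i=0}$. Taking constant terms gives
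$$D_0F=t^{-l}\Big(F+(t-1)\sum_iA_i\,F|_{x_i=0}\Big).$$
The sum is Macdonald's first difference operator with its first parameter set to 0. Its eigenvalue on $P_\mu$ is $\sum_{\ell(\mu)<i\le l}t^{l-i}$ [M, VI (4.14), (4.15)]. Thus $D_0P_\mu=t^{-\ell(\mu)}P_\mu$, which is the first formula.

Let $\partial=\partial/\partial p_1(\mathsf X_1)$. It commutes with $S_z$, so
$$\partial D_0-D_0\partial=(1-t^{-1})D_{-1}.$$
Now $\partial F$ is the coefficient of $y$ in $F(y,x_1,x_2,\dots)$. By the branching rule [M, III (5.8′), (5.14′)], $\partial P_\mu$ is a linear combination of the $P_\nu$ with $\nu$ obtained by removing one box. The coefficient is 1 if that box is in the first column.

Only such a box changes $\ell(\mu)$, so only it contributes to the commutator. Hence $D_{-1}P_\mu=0$ if $\mu$ has no part 1, and $D_{-1}P_\mu=-t^{-\ell(\nu)}P_\nu$ if $\mu=\nu\cup(1)$. In the latter case $n(\mu)=n(\nu)+\ell(\nu)$, and the second formula follows. ∎

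Let $\lambda^\flat$ be obtained by deleting the first row of every $\lambda(\varphi)$. Thus $\|\lambda^\flat\|=\|\lambda\|-k_1$.

**Lemma 2.**

1. $D_k\big(R_m(\theta)F\big)-R_m(\theta)D_kF=-D_{k+m}F$.
2. *If $k=k_1(\lambda)$, the coefficient of $s_\lambda$ in $D_ks_\mu$ is $1$ for $\mu=\lambda^\flat$, and $0$ otherwise.*

*Proof.* We have $S_zR_m(\theta)=R_m(\theta)-z^{-m}$, which gives (1). It also shows that $S_z$ adjoins the single variable $(-z)^{-|\varphi|}$ to each $\mathsf Y_\varphi$.

Summing $R_m(\theta)$ over $\theta\in\widehat T_m$ gives
$$(1-t^{-m})\,p_m(\mathsf X_1)=\sum_{|\varphi|\text{ divides }m}|\varphi|\,p_{m/|\varphi|}(\mathsf Y_\varphi).$$
So the exponential in $D(z)$ equals $\prod_\varphi\sum_{j\ge0}s_{(j)}(\mathsf Y_\varphi)z^{j|\varphi|}$.

Write $\nu\prec\mu$ if every $\mu(\varphi)/\nu(\varphi)$ is a horizontal strip. The branching and Pieri rules give
$$D(z)s_\mu=\sum_{\nu\prec\mu}\ \sum_{\lambda\succ\nu}(-1)^{\|\mu\|-\|\nu\|}z^{\|\lambda\|-\|\mu\|}s_\lambda .$$
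Every term has $\lambda^\flat\subseteq\nu\subseteq\mu$. If $\|\lambda\|-\|\mu\|=k_1(\lambda)$, these three are equal. ∎

## 3. Removing the first rows

Let $V$ be a nondegenerate Hermitian space over $E$, with form linear in the first variable. Its Heisenberg group is
$$H(V)=\{(v,z)\in V\times E:z+\bar z=\langle v,v\rangle\},\qquad(v,z)(v',z')=(v+v',z+z'+\langle v,v'\rangle).$$
Fix a nontrivial character $\psi_0$ of the centre $\{z:z+\bar z=0\}$ and a nontrivial additive character $\psi$ of $E$. We use two known facts, both valid for all $q$.

**(W)** $H(V)$ has a unique irreducible representation with central character $\psi_0$. It has degree $q^{\dim V}$. It has a unique extension $\Omega_V$ to $H(V)\rtimes U(V)$ whose character on $U(V)$ is $\omega_{\dim V}$. See [Gé, Theorem 3.3 and 4.9.2], or [IT, §2.1] for this formulation.

**(G)** Call the group of matrices in $GL_s(E)$ with last row $(0,\dots,0,1)$ the mirabolic subgroup. The restriction to it of an irreducible cuspidal character of $GL_s(E)$ is induced from the character $u\mapsto\psi(\sum u_{i,i+1})$ of the upper unitriangular group [Ge].

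### 3.1. The character $\xi_1$

Let $\dim V=n$ and fix $1\le k\le n$. Put $m=n-k$, $r=\lfloor k/2\rfloor$ and $s=\lceil k/2\rceil$. Write $V=V_1\perp W$ with $\dim W=m$.

Choose a basis of $V_1$ consisting of mutually orthogonal hyperbolic pairs $x_i,y_i$ for $1\le i\le r$ and, if $k$ is odd, a vector $x_{r+1}$ of norm 1 orthogonal to them. Let $X$ be the span of $x_1,\dots,x_r$, and let $P$ be its stabilizer in $U(V)$.

Let $N_1$ be the $p$-group of elements of $P$ that are upper unitriangular on $X$ and trivial on $X^\perp/X$. Put $J=N_1\rtimes U(W)$. This group acts unitriangularly on the span of $x_1,\dots,x_s$, so it has the linear character
$$\Psi(u)=\psi\Big(\sum_{i=1}^{s-1}\langle ux_{i+1},y_i\rangle\Big).$$
For **odd** $k$, put $\xi_1=\Psi$.

For **even** $k$, put $y=y_r$ and $Q=\{g\in P:gy\in y+X^\perp\}$, a group containing $J$. Let $H(X^\perp)=\{(v,z)\in H(V):v\in X^\perp\}$. The isomorphism $X^\perp/X\cong W$ gives a homomorphism
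$$\mathrm{pr}:H(X^\perp)\rtimes P\to H(W)\rtimes U(W).$$
Define a homomorphism $\varpi:Q\to H(W)\rtimes U(W)$ by
$$\varpi(g)=\mathrm{pr}\big((y,0)^{-1}g\,(y,0)\big)=\mathrm{pr}\big((gy-y,-\langle y,gy\rangle)\,g\big).\tag{3.1}$$
It is the identity on $U(W)$, and it maps $N_1$ onto $H(W)$. Indeed, $(w,z)$ is the image of the isometry
$$y\mapsto y+w-\bar zx_r,\qquad w'\mapsto w'-\langle w',w\rangle x_r\quad(w'\in W)$$
that fixes the other basis vectors of $V_1$. Put $\xi_1=\Psi\otimes(\Omega_W\circ\varpi)$.

In both cases $\xi_1$ is a representation of $J$ that is irreducible on $N_1$. We use the same symbol for its character.

**Proposition 3.** *Let $M$ afford $\chi^\lambda$ and take $k=k_1(\lambda)$. Then the $U(W)$-module $\mathrm{Hom}_{N_1}(\xi_1,M)$ affords $\chi^{\lambda^\flat}$.*

*Proof.* For a character $\pi$ of $U(W)$, put $I(\pi)=\mathrm{Ind}_J^{U(V)}(\xi_1\otimes\pi)$.

Choose an irreducible cuspidal character $\rho$ of $GL_s(E)$. Up to sign, it is the Deligne–Lusztig character attached to a character $\theta$ of $T_{2s}$. Write $\rho\rtimes\pi$ for parabolic induction from $GL_s(E)\times U_m$ to $U_{m+2s}$. By (C1) and transitivity of induction,
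$$\mathrm{ch}(\rho\rtimes\pi)=(-1)^{s-1}R_{2s}(\theta)\,\mathrm{ch}\,\pi.$$
We claim that
$$I(\pi)=\begin{cases}(\rho\rtimes\pi)|_{U_n}-\rho\rtimes(\pi|_{U_{m-1}})&k\text{ odd},\\ \omega_n\cdot(\rho\rtimes\pi)-\rho\rtimes(\omega_m\pi)&k\text{ even}.\end{cases}\tag{3.2}$$
Given this, Lemmas 1 and 2(1) yield $\mathrm{ch}\,I(\pi)=\pm D_k\,\mathrm{ch}\,\pi$. By Lemma 2(2), the nonnegative integer $\langle I(\chi^\mu),\chi^\lambda\rangle$ is 1 for $\mu=\lambda^\flat$ and 0 otherwise. Frobenius reciprocity then proves the proposition.

*Proof of (3.2) for odd $k$.* Let $V'=V\perp Ev'$ with $\langle v',v'\rangle=-1$. Apply Mackey's formula to the action of $U(V)$ on the totally isotropic $s$-spaces of $V'$. By Witt's theorem there are at most two orbits.

The subspaces contained in $V$ form one orbit, which is absent if $m=0$. It contributes $\rho\rtimes(\pi|_{U_{m-1}})$.

The remaining subspaces form the orbit of $X'=X\oplus E(x_{r+1}+v')$. Its stabilizer is $\{g\in P:gx_{r+1}\in x_{r+1}+X\}$. This group maps onto the mirabolic subgroup of $GL(X')$, and the preimage of the unitriangular group is $J$. Also $X'^\perp/X'\cong W$. By (G), this orbit contributes $I(\pi)$.

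*Proof of (3.2) for even $k$.* Decompose $\Omega_V$ into eigenspaces for the abelian subgroup $\{(x,0):x\in X\}$. The characters of this subgroup are
$$x\mapsto\psi_0(\langle x,v\rangle-\langle v,x\rangle),\qquad v\in V/X^\perp.$$
Let $\Omega^v$ be the corresponding eigenspace. An element $(v,z)$ maps $\Omega^0$ onto $\Omega^v$, so each eigenspace has dimension $q^m$.

The space $\Omega^0$ is a module for $H(X^\perp)\rtimes P$. By (W) and Schur's lemma, it is $(\Omega_W\circ\mathrm{pr})\otimes\nu$ for a linear character $\nu$ of $P$. We show that $\nu=1$.

Suppose $g\in P$ has no eigenvalue 1 on $X$. Then it has none on $V/X^\perp$. So only $\Omega^0$ contributes to its trace, and its fixed spaces on $V$ and on $X^\perp/X$ have the same dimension. Comparing $\omega_n$ with $\omega_m$ gives $\nu(g)=1$.

These elements generate $P$. To see this, it suffices to work in $GL(X)$, which is generated by the transvections and the matrices $\mathrm{diag}(a,1,\dots,1)$. Since $|E^\times|\ge3$, each of these is the product of a scalar different from 1 and a matrix without eigenvalue 1. Hence $\nu=1$.

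The group $P$ permutes the other eigenspaces transitively, and $\Omega^y=(y,0)\Omega^0$ has stabilizer $Q$. By (3.1),
$$\omega_n|_P=\omega_m+\mathrm{Ind}_Q^P(\Omega_W\circ\varpi),$$
where $\omega_m$ is inflated from $U(W)$. Multiply by $\rho\otimes\pi$ and induce to $U(V)$. The first term gives $\rho\rtimes(\omega_m\pi)$. The group $Q$ maps onto the mirabolic subgroup of $GL(X)$, and the preimage of the unitriangular group is $J$. By (G), the second term gives $I(\pi)$. ∎

### 3.2. Galois conjugation

Let $A=\{a\in E^\times:a\bar a\in\mathbb F_p^\times\}$, a group containing $C$. For $a\in A$, let $\gamma_1(a)\in U(V_1)$ be the diagonal isometry that multiplies $x_i$, for $i\le s$, by
$$(a\bar a)^{s-i}\quad(k\text{ odd}),\qquad a\,(a\bar a)^{s-i}\quad(k\text{ even}).$$
It normalizes $N_1$ and centralizes $U(W)$. Its determinant is 1 for odd $k$ and $(a/\bar a)^{k/2}$ for even $k$. For $c\in C$, the element $\gamma_1(c)$ acts on $V_1$ as 1 for odd $k$ and as the scalar $c$ for even $k$.

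Let $\zeta_p=\exp(2\pi\sqrt{-1}/p)$. If $\sigma$ is a Galois automorphism with $\sigma\zeta_p=\zeta_p^{a\bar a}$, then
$$\xi_1\big(\gamma_1(a)u\gamma_1(a)^{-1}\big)=\sigma\big(\xi_1(u)\big)\qquad(u\in J).\tag{3.3}$$
For $\Psi$ this holds because conjugation multiplies each superdiagonal entry by $a\bar a$. For even $k$, formula (3.1) shows that conjugation composes $\varpi$ with the automorphism $(w,z)\mapsto(\bar aw,a\bar az)$, extended by the identity on $U(W)$. This automorphism changes the central character to $\sigma\psi_0$ and preserves the rational character $\omega_m$. By the uniqueness in (W), it carries $\Omega_W$ to $\sigma\Omega_W$.

## 4. A constituent of multiplicity one

**Proposition 4.** *Let $M$ afford $\chi^\lambda$. There exist a $p$-subgroup $N\le SU_n$, a character $\xi\in\mathrm{Irr}(N)$, and a homomorphism $\gamma$ from $A$ to the normalizer of $N$ in $U_n$, with the following properties.*

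**(a)** *$\xi$ occurs exactly once in $M$. Write $M_\xi$ for the corresponding subspace.*

**(b)** *If $\sigma\zeta_p=\zeta_p^{a\bar a}$, then $\xi(\gamma(a)u\gamma(a)^{-1})=\sigma(\xi(u))$ for $u\in N$. In particular, $\mathbb Q(\xi)\subseteq\mathbb Q(\zeta_p)$, and $\gamma(C)$ preserves $M_\xi$.*

**(c)** *$\det\gamma(a)=(a/\bar a)^h$, and $\gamma(C)$ is diagonal in some orthonormal basis.*

**(d)** *If $q$ is odd and $c\in C$, the determinant of $\gamma(c)$ on $M_\xi$ is $\eta(c)^{\xi(1)}$.*

**(e)** *If $q$ is even, then $\varepsilon(\xi)=(-1)^e$.*

*Proof.* We use induction on $n$; the case $n=0$ is trivial. Take $k=k_1(\lambda)$ in Section 3, and mark with $\flat$ the objects attached to $\lambda^\flat$ and $U(W)$. Put
$$N=N_1\rtimes N^\flat,\qquad \xi=\xi_1|_N\otimes\xi^\flat,\qquad\gamma(a)=\gamma_1(a)\gamma^\flat(a).$$
The group $N$ lies in $SU_n$ because it is a $p$-group. The character $\xi$ is irreducible by Gallagher's theorem [I, Corollary 6.17].

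By Proposition 3, the $\xi_1|_{N_1}$-isotypic part of $M$ is $\xi_1\otimes M^\flat$ as a $J$-module. This gives (a), with $M_\xi=\xi_1\otimes M^\flat_{\xi^\flat}$. Part (b) follows from (3.3) and induction, because $\gamma^\flat(a)\in J$ and $\gamma_1(a)$ centralizes $N^\flat$. Part (c) follows from §3.2.

If $k$ is odd, then $e=e^\flat$, and $\xi_1$ is a linear character trivial on $U(W)$. For odd $q$ we have $\eta=\eta^\flat$ and $\gamma(c)=\gamma^\flat(c)$, which gives (d). For even $q$ we have $\xi_1^2=1$, which gives (e).

Now let $k$ be even. Then $e\equiv e^\flat+m\pmod2$, since $m=\sum_{j\ge2}k_j$.

For (d), note that $\eta=\kappa_1\,\mathrm{sgn}^m\,\eta^\flat$. The element $\gamma(c)$ is the product of the scalar $c\in U(V)$ and the element $g=c^{-1}\gamma^\flat(c)$ of $U(W)$. The ratio of the central characters of $M$ and $M^\flat$ is $\kappa_1$. So $\gamma(c)$ acts on $M_\xi$ as
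$$\kappa_1(c)\;\Omega_W(g)\otimes\gamma^\flat(c).$$
On a diagonal torus $C^m$, the character $\omega_m$ is the outer product of $m$ copies of $\sum_{1\ne\alpha\in\widehat C}\alpha$. This last character has odd degree $q$ and determinant $\mathrm{sgn}$. Using (c), we get
$$\det\Omega_W(g)=\mathrm{sgn}(\det g)=\mathrm{sgn}(c^{2h^\flat-m})=\mathrm{sgn}(c)^m.$$
Both tensor factors have odd dimension, so (d) follows.

For (e), note that $(w,z)^2=(0,\langle w,w\rangle)$ in characteristic 2. The indicator of $\Omega_W|_{H(W)}$ is therefore
$$q^{-m}\sum_{w\in W}\psi_0(\langle w,w\rangle)=q^{-m}\Big(\sum_{a\in E}\psi_0(a\bar a)\Big)^m=q^{-m}\big(1-(q+1)\big)^m=(-1)^m .$$
Since $\Psi^2=1$, this is also the indicator of $\xi_1|_{N_1}$. The character $\xi_1|_N$ is real-valued by (3.3) and irreducible on $N_1$, so its invariant bilinear form has the same sign $(-1)^m$. Tensoring with the invariant form of $\xi^\flat$ gives (e). ∎

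## 5. Proof of Theorem B

Write $\chi=\chi^\lambda$. Let $L$ be a cyclotomic field containing the roots of unity of order $p\,|U_n|$. Put $\Gamma=\mathrm{Gal}(L/K)$, and realize $M$ over $L$.

The constituents of $\chi|_G$ are conjugate under $U_n$, so they have the same field and Brauer class. We may therefore assume that $\vartheta$ contains $\xi$. By Proposition 4(a) and Clifford's theorem, $M$ is a direct sum of pairwise nonisomorphic simple $LG$-modules. Let $M'\supseteq M_\xi$ be the one affording $\vartheta$.

We use the standard cocycle description of $[\vartheta]$. For $\sigma\in\Gamma$, let $f_\sigma$ be a $\sigma$-semilinear bijection of $M'$ commuting with $G$. Then
$$f_\sigma f_\tau=u(\sigma,\tau)f_{\sigma\tau}\quad\text{on }M',\qquad u(\sigma,\tau)\in L^\times.$$
The algebra $\mathrm{End}_{KG}(M')=\bigoplus Lf_\sigma$ is the crossed product defined by $u$. So the class $[u]\in H^2(\Gamma,L^\times)\subseteq\mathrm{Br}(K)$ is $\pm[\vartheta]$. The sign will not matter, because the classes we obtain are killed by 2.

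### Even $q$

The character $\xi$ is rational, so each $f_\sigma$ preserves $M_\xi$. Hence the same cocycle computes the class of $\xi$, and $[\vartheta]=[\xi]_K$.

Since $N$ is a 2-group, $[\xi]\in\mathrm{Br}(\mathbb Q)$ splits at every odd prime. By Proposition 4(e), it is nonsplit at $\infty$ exactly when $e$ is odd. The local invariants sum to zero, so $[\xi]=e[\mathbb H_2]$.

### Odd $q$

**Step 1: twisting characters.** For $\sigma\in\Gamma$, both $\sigma\chi$ and $\chi$ lie over $\vartheta$. As $U_n/G$ is abelian, $\sigma\chi=(\alpha_\sigma\circ\det)\chi$ for some $\alpha_\sigma\in\widehat C$ trivial on $\det G$.

By (2.1), $\sigma\kappa_j=\alpha_\sigma^{k_j}\kappa_j$ for all $j$. Hence, for any $x$ with $\det x\in c_0^h\det G$,
$$\sigma\eta=\alpha_\sigma^{2h}\eta,\qquad\sigma(\chi(x))=\alpha_\sigma(c_0)^h\chi(x).\tag{5.1}$$
This proves that $\delta\in K^\times$.

Choose $\sigma$-semilinear bijections $f_\sigma$ of $M$ with
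$$f_\sigma\, g=\alpha_\sigma(\det g)\,g\,f_\sigma\qquad(g\in U_n).$$
They commute with $G$, so they preserve $M'$. We use their restrictions to define $u$.

**Step 2: torus elements.** Define $j_\sigma\in\mathbb F_p^\times$ and $\epsilon_\sigma\in\{0,1\}$ by
$$\sigma\zeta_p=\zeta_p^{j_\sigma},\qquad j_\sigma^{(q-1)/2}=(-1)^{\epsilon_\sigma}.$$
By the quadratic Gauss sum, $\sqrt{q^*}\in L$ and $\sigma\sqrt{q^*}=(-1)^{\epsilon_\sigma}\sqrt{q^*}$.

Choose $d_\sigma\in\mathbb F_{p^2}\subseteq E$, depending only on $j_\sigma$, with $d_\sigma^2=j_\sigma$. Choose $\iota\in E$ with $\iota^2=c_0$, which is possible since $2(q+1)$ divides $q^2-1$. Then $d_\sigma\bar d_\sigma=(-1)^{\epsilon_\sigma}j_\sigma$ and $\iota\bar\iota=-1$.

Put $a_\sigma=d_\sigma\iota^{\epsilon_\sigma}$ and $d(\sigma,\tau)=d_\sigma d_\tau/d_{\sigma\tau}\in\{\pm1\}$. Since $\epsilon_\sigma+\epsilon_\tau-\epsilon_{\sigma\tau}=2\epsilon_\sigma\epsilon_\tau$, we have
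$$a_\sigma\bar a_\sigma=j_\sigma,\qquad a_\sigma/\bar a_\sigma=c_0^{\epsilon_\sigma},\qquad a_\sigma a_\tau/a_{\sigma\tau}=d(\sigma,\tau)\,c_0^{\epsilon_\sigma\epsilon_\tau}\in C.$$

**Step 3: determinants.** The map $f_\sigma$ carries $M_\xi$ onto $M_{\sigma\xi}$. By Proposition 4(b), $\gamma(a_\sigma)$ carries $M_{\sigma\xi}$ back onto $M_\xi$. So $F_\sigma=\gamma(a_\sigma)f_\sigma$ preserves $M_\xi$. By Proposition 4(c), on this space we have
$$F_\sigma F_\tau=u(\sigma,\tau)\,\alpha_\sigma(c_0)^{h\epsilon_\tau}\,\gamma(a_\sigma a_\tau/a_{\sigma\tau})\,F_{\sigma\tau}.$$
Let $\Delta_\sigma$ be the determinant of the matrix of $F_\sigma$ in a fixed basis of $M_\xi$. Proposition 4(d) gives
$$\Delta_\sigma\,\sigma(\Delta_\tau)\,\Delta_{\sigma\tau}^{-1}=\big(u(\sigma,\tau)\,w_1(\sigma,\tau)\,w_2(\sigma,\tau)\big)^{\xi(1)},\tag{5.2}$$
where
$$w_1(\sigma,\tau)=\eta(d(\sigma,\tau)),\qquad w_2(\sigma,\tau)=\eta(c_0)^{\epsilon_\sigma\epsilon_\tau}\alpha_\sigma(c_0)^{h\epsilon_\tau}.$$

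**Step 4: the class of $w_1$.** If $\eta(-1)=1$, then $w_1=1$. Otherwise $w_1$ comes from the $\{\pm1\}$-valued cocycle of $\mathrm{Gal}(\mathbb Q(\zeta_p)/\mathbb Q)=\mathbb F_p^\times$ defined by its cyclic extension of order $2(p-1)$.

The crossed product of that cocycle is the cyclic algebra for $\mathbb Q(\zeta_p)/\mathbb Q$ with parameter $-1$. It splits at each prime $\ell\ne p$, because units are norms in unramified extensions. It does not split at $\infty$, because $-1$ is not a norm from $\mathbb C$. So its class is $[\mathbb H_p]$. In both cases $[w_1]=b[\mathbb H_p]_K$.

**Step 5: the class of $w_2$.** We show that $w_2$ is a cocycle with class $[(q^*,\delta)_K]$. If all $\epsilon_\sigma$ vanish, then $w_2=1$ and $q^*$ is a square in $K$, so this is clear.

Suppose that $\epsilon_\tau=1$ for some $\tau\in\Gamma$. The element $g=\gamma(a_\tau)$ has determinant $c_0^h$. It maps $f_\tau M_\xi\subseteq M'$ onto $M_\xi\subseteq M'$, so it stabilizes $M'$. Some element of $LG$ acts as $g^{-1}$ on $M'$ and as 0 on the other simple summands. Its product with $g$ has nonzero trace, so $\chi$ does not vanish identically on $gG$. Thus an element $x$ as in the theorem exists.

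For any such $x$, (5.1) shows that the coboundary of $\sigma\mapsto\chi(x)^{\epsilon_\sigma}$ is
$$\chi(x)^{2\epsilon_\sigma\epsilon_\tau}\alpha_\sigma(c_0)^{h\epsilon_\tau}.$$
Dividing $w_2$ by this leaves $\delta^{-\epsilon_\sigma\epsilon_\tau}$. This is the standard cocycle of $(q^*,\delta^{-1})_K\cong(q^*,\delta)_K$.

**Step 6: conclusion.** By (5.2), the class $[u]+[w_1]+[w_2]$ is killed by $\xi(1)$, which is a power of $p$.

By Roquette's theorem [I, Corollary 10.14], characters of $p$-groups of odd order have Schur index 1. So $\xi$ is realizable over $\mathbb Q(\zeta_p)$. Since $\vartheta$ occurs once in $\mathrm{Ind}_N^G\xi$, the field $K(\zeta_p)$ splits $[\vartheta]$. Hence $(p-1)[u]=0$.

The even number $p-1$ also kills $[w_1]$ and $[w_2]$. Thus $[u]+[w_1]+[w_2]$ is killed by two coprime integers and is zero. ∎

## 6. Proof of Theorem A

**Step 1: simplifying Theorem B.** For even $q$, Theorem B gives $[\chi]=e[\mathbb H_2]_K$.

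For odd $q$, take $G=U_n$ and $x=1$ in Theorem B. Then $\eta(c_0)\in K$. Let $\zeta$ be the 2-part of this root of unity. Its odd part is a square in $K$, so
$$[\chi]=b[\mathbb H_p]_K+[(q^*,\zeta)_K],\qquad(-1)^b=\zeta^{(q+1)/2}.$$
We claim that
$$[\chi]=[\mathbb H_p]_K\ \text{ if }\zeta=-1,\qquad[\chi]=0\ \text{ otherwise}.\tag{6.1}$$

- If $\zeta=1$, both terms vanish.
- If $\zeta=-1$ and $q\equiv1\pmod4$, then $b$ is odd. The algebra $(q,-1)_{\mathbb Q}$ splits, since $q$ is a sum of two squares.
- If $\zeta=-1$ and $q\equiv3\pmod4$, then $b$ is even and $(q^*,-1)_{\mathbb Q}\cong(-p,-1)_{\mathbb Q}\cong\mathbb H_p$.
- If $\zeta$ has order at least 4, then $q\equiv p\equiv3\pmod4$ and $\sqrt{-1}\in K$. So $K$ splits $\mathbb H_p$ and has no real places. At finite places not above $p$, the algebra $(-p,\zeta)_K$ splits, because $K(\sqrt{-p})/K$ is unramified there and $\zeta$ is a unit. At places above $p$, the completion contains $\mathbb Q_p(\sqrt{-1})$ and hence all $(p^2-1)$-th roots of unity. The order of $\zeta$ divides the 2-part of $q+1$, which equals that of $p+1$. So $\zeta$ is a square in these completions, and the algebra splits there too.

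This proves (6.1).

**Step 2: non-real characters.** The field $K$ lies in a cyclotomic field of conductor prime to $p$. Raising roots of unity to the power $-q$ fixes every $\varphi\in\Theta$, so it fixes $K$ by (2.1). Hence complex conjugation acts on $K$ as a power of the Frobenius at $p$.

If $\chi$ is not real-valued, then $K$ is totally imaginary and its local degrees at $p$ are even. So $K$ splits $\mathbb H_p$, and Step 1 gives $[\chi]=0$.

**Step 3: real characters.** The only elements of $\widehat T$ equal to their inverses are $1$ and, for odd $q$, $\mathrm{sgn}$. So every other self-inverse orbit $\varphi$ has even size and $\kappa_\varphi=1$. The remaining orbits come in pairs $\varphi,\varphi^{-1}$ carrying equal partitions. Therefore
$$k_j\equiv(\lambda_+)_j+(\lambda_-)_j\pmod 2,$$
and $\kappa_j=\mathrm{sgn}^{(\lambda_-)_j}$ for odd $q$.

Let $o$ be the number of $j$ for which $(\lambda_+)_j$ and $(\lambda_-)_j$ are both odd. For odd $q$ we get $\eta=\mathrm{sgn}^{e+o}$, and for even $q$ we have $o=0$. By Step 1, in both cases
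$$[\chi]=(e+o)[\mathbb H_p]_K .$$
It remains to show that $e+o\equiv\lfloor c(\lambda)/2\rfloor\pmod 2$.

For a finite integer sequence $a$, put $B(a)=\sum_{a_j\text{ odd}}(-1)^{j-1}$. Write $\mathbf k=(k_1,k_2,\dots)$. Then
$$e\equiv\lfloor B(\mathbf k)/2\rfloor\pmod2.$$
Indeed, swapping an even entry with an odd entry immediately after it lowers $e$ by 1 and changes $B$ by $\pm2$. When no such swap is possible, $e=0$ and $B\in\{0,1\}$.

Since $B(\mathbf k)+2o\equiv B(\lambda_+)+B(\lambda_-)\pmod4$, it follows that
$$e+o\equiv\Big\lfloor\frac{B(\lambda_+)+B(\lambda_-)}2\Big\rfloor\pmod 2.$$

For a partition, $B$ is the number of black boxes minus the number of white boxes in the chessboard colouring with black corner. So removing a domino does not change it. The 2-core $(l,l-1,\dots,1)$ has $B=(l+1)/2$ for odd $l$ and $B=-l/2$ for even $l$. Its size is therefore $B(2B-1)$, which is congruent to $B$ modulo 4.

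Thus $B(\lambda_+)+B(\lambda_-)\equiv c(\lambda)\pmod4$, which proves the formula for $[\chi]$. Extending scalars to $\mathbb R$ gives the formula for $\varepsilon(\chi)$. ∎

## 7. Degree sums in each Lusztig series

Take variables $u_\varphi=u_{\varphi^{-1}}$. For real-valued $\chi^\lambda$, the monomial $u^\lambda=\prod_\varphi u_\varphi^{|\varphi||\lambda(\varphi)|}$ records its Lusztig series. Put $\Pi_n=\prod_{i=1}^n(q^i-(-1)^i)$ and $x_{\varphi,i}=(u_\varphi t^i)^{|\varphi|}$ for $i\ge1$. Define
$$\mathcal R(u)=\prod_{\substack{\varphi=\varphi^{-1}\\|\varphi|>1}}\Big(\prod_i\frac1{1-x_{\varphi,i}}\prod_{i<j}\frac1{1-x_{\varphi,i}x_{\varphi,j}}\Big)\prod_{\substack{\{\varphi,\varphi^{-1}\}\\ \varphi\ne\varphi^{-1}}}\ \prod_{i,j}\frac1{1-x_{\varphi,i}x_{\varphi,j}} .$$

**Corollary C.** *Let the sums below run over all real-valued $\chi^\lambda$, with $n=\|\lambda\|$, and omit $\mathrm{sgn}$ when $q$ is even. Then*
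$$\sum_\lambda(-1)^n\frac{\chi^\lambda(1)}{\Pi_n}u^\lambda=\mathcal R(u)\prod_{\varphi=1,\mathrm{sgn}}\Big(\prod_i\frac1{1-x_{\varphi,i}}\prod_{i<j}\frac1{1+x_{\varphi,i}x_{\varphi,j}}\Big),$$
$$\sum_\lambda(-1)^{n+\lfloor n/2\rfloor}\frac{\varepsilon(\chi^\lambda)\chi^\lambda(1)}{\Pi_n}u^\lambda=\mathcal R(\sqrt{-1}\,u)\prod_{\varphi=1,\mathrm{sgn}}\Big(\prod_i(1+x_{\varphi,i})\prod_{i\le j}\frac1{1+x_{\varphi,i}x_{\varphi,j}}\Big).$$

Together these give the degree sum for each indicator in each Lusztig series.

*Proof.* As in the proof of [FV, Theorem 4.1], the degree formula [TV, Theorem 5.1] reads
$$(-1)^n\frac{\chi^\lambda(1)}{\Pi_n}u^\lambda=\prod_\varphi(-1)^{|\varphi|n(\lambda(\varphi))}s_{\lambda(\varphi)}(x_{\varphi,1},x_{\varphi,2},\dots).$$
The first identity is then the Fulman–Vinroot calculation with the variables kept separate. It uses the Cauchy identity and the identities [M, I.5, Examples 4 and 6]
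$$\sum_\mu(\pm1)^{n(\mu)}s_\mu=\prod_i(1-x_i)^{-1}\prod_{i<j}(1\mp x_ix_j)^{-1}.$$

For the second identity, note that the sum of the contents of $\mu$ is $n(\mu')-n(\mu)$. This sum is zero for a 2-core, and each domino contributes an odd number. So the number of dominoes removed to reach the 2-core has the parity of $n(\mu)+n(\mu')$. Theorem A now gives
$$(-1)^{\lfloor n/2\rfloor}\varepsilon(\chi^\lambda)=(-1)^{(n-c(\lambda))/2}=(-1)^{(n-|\lambda_+|-|\lambda_-|)/2}\prod_\pm(-1)^{n(\lambda_\pm)+n(\lambda_\pm')}.$$
The first factor replaces $\mathcal R(u)$ by $\mathcal R(\sqrt{-1}\,u)$. For the other factors, apply the involution $s_\mu\mapsto s_{\mu'}$ to the signed identity above. It gives
$$\sum_\mu(-1)^{n(\mu')}s_\mu=\prod_i(1+x_i)\prod_{i\le j}(1+x_ix_j)^{-1},$$
which completes the proof. ∎

Setting every $u_\varphi=u$ in the first identity gives the generating function of [FV, Theorem 4.1]. With the resulting value of $\mathcal R$, the second product telescopes to
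$$\prod_{i\ge1}\frac{(1+ut^i)^{\gcd(2,q-1)}}{1-u^2t^i}.$$
This is the generating function obtained in [FV, Propositions 4.4 and 4.9] by counting solutions of $g^2=1$, which gives an independent check on Theorem A for all $n$ and $q$.
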